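\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{H}
\newtheorem{example}{Example}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\Jt}{\widetilde{J}_n}
\newcommand{\St}{\widetilde{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

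\begin{document}
\title{Inverse problems for Jacobi operators:\\
A short proof of the two-spectra theorem\\
for interior mass-spring perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterization, due to
del Rio, Kudryavtsev and Silva, of the spectra of a semi-infinite
mass-spring system before and after an interior perturbation. The
interlacing of the spectra, the summability of the eigenvalue shifts
and the product formula all come from one elementary lemma on
probability measures. The original conditions need two corrections in
order to be sufficient. We make them, and show by examples that they
cannot be avoided.
\end{abstract}

{\small\noindent
Mathematics Subject Classification: 47B36, 47A75, 70F17.\\
Keywords: Jacobi matrices; two-spectra inverse problem; interlacing.}

\section{Introduction}

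In a two-spectra inverse problem, an operator is observed through its
eigenvalues before and after a perturbation of a known type. Two
questions arise: which pairs of spectra can occur, and which operators
produce a given pair?

Here the operator describes a semi-infinite chain of masses $m_j$
joined by springs of stiffness $k_j$. It is a Jacobi operator $J$, with
diagonal and off-diagonal entries
\[
  q_j=-\frac{k_j+k_{j+1}}{m_j}\,,\qquad
  b_j=\frac{k_{j+1}}{\sqrt{m_jm_{j+1}}}\,.
\]
Dividing the $n$-th mass by $\theta^2$ and tying it to a fixed point by
an extra spring produces a second Jacobi operator $\Jt$.

For finite chains, this problem was studied by Ram \cite{Ram} and by
Nylen and Uhlig \cite{NU}, and solved by del Rio and Kudryavtsev
\cite{I}. For semi-infinite chains, the case $n=1$ is treated in
\cite{III} and the direct problem for general $n$ in \cite{dRS1}. The
characterization of the two spectra for general $n$ is the main result
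of del Rio, Kudryavtsev and Silva \cite[Thms.\,5.9 and 5.10]{IV}. Its
relation to the index of determinacy is explored in \cite{dRS2}.

Most of the work in \cite{IV} goes into showing that the eigenvalue
shifts are summable (cf.\ \cite{Kato}) and that the quotient $\fM$ of
the two Green functions is the product formed from the two spectra. To
this end, the eigenvalues are differentiated in both parameters of the
perturbation, the eigenvectors are shown to be continuous, and certain
moment series are shown to converge uniformly. Krein's product theorem
is then applied to each Green function, and the two enumerations are
matched. The relative position of the spectra is taken from
\cite{dRS1}.

We use none of these steps. There is a real number $\gamma$ such that
$\fM(z)/(z-\gamma)$ is the Cauchy transform of a probability measure,
and this measure has a finite second moment. Its atoms $\lambda_k\neq
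\gamma$ and the zeros $\mu_k$ of $\fM$ are the eigenvalues that move.
Every shift points towards $\gamma$, so that all the terms of
\[
  \sum_k\left[(\lambda_k-\gamma)^2-(\mu_k-\gamma)^2\right]
\]
are positive. If the measure is truncated to finitely many atoms, one
Laurent coefficient shows that this sum is at most twice the second
moment. This single bound gives both the summability and the product
formula (Lemma~\ref{lem:product}). The only results that the proof of
Theorem~\ref{thm:main} takes from elsewhere are the spectral theorem,
the stability of self-adjointness and of discreteness of the spectrum
under bounded symmetric finite-rank perturbations, and the Nevanlinna
representation.

The conditions printed in \cite{IV} (we always refer to the arXiv
version) are necessary, but not sufficient as they stand. The number of
atoms to be removed in the density condition is miscounted, and a
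condition at $\gamma$ is missing in one borderline case.
Theorem~\ref{thm:main} is the corrected statement. It covers both
theorems of \cite{IV}, for every $n$, with no assumption of
semiboundedness or of essential self-adjointness.

Several ingredients are known and are reproved for completeness.
Formula \eqref{eq:schur}, and the reconstruction of $J$ by splitting
its measure in two, are due to Gesztesy and Simon \cite{GS} and are
used in the same way in \cite{I,IV}. Formula \eqref{eq:master} and the
description of the common eigenvalues come from \cite{I,dRS1}. The
alternative at $\gamma$ and the bound on the number of common
eigenvalues already appear, for finite chains, in \cite{I}. Our
sufficiency argument is a shortened form of the one in \cite{IV}.
Identity \eqref{eq:trace} is a classical relation between interlacing
sequences and moments (see Kerov \cite{Kerov}). What we add is its use
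in place of the perturbation theory and the function theory described
above.

Section~\ref{sec:jacobi} fixes the setting, and
Section~\ref{sec:green} cuts the operator at the $n$-th site.
Section~\ref{sec:direct} contains the key lemma and solves the direct
problem. The main theorem is stated and proved in
Section~\ref{sec:inverse}. The Appendix, which the proof does not use,
contains the counterexamples to the uncorrected conditions.

\section{Jacobi operators}
\label{sec:jacobi}

A subset of $\reals$ is called \emph{discrete} if it has no finite
accumulation point. Its \emph{gaps} are the open intervals between
consecutive points.

Let $\{\delta_k\}$ be the canonical basis of $l_2(\nats)$. A
\emph{Jacobi operator} is any self-adjoint operator $J$ whose domain
contains this basis and which satisfies
\begin{equation}
  \label{eq:jacobi}
  J\delta_k=b_{k-1}\delta_{k-1}+q_k\delta_k+b_k\delta_{k+1}\,,\qquad
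  q_k\in\reals\,,\quad b_k>0\,,\quad k\in\nats\,,
\end{equation}
where $b_0:=0$. Jacobi operators in $\complex^d$ are defined in the
same way. Since $(Ju)_k=\inner{J\delta_k}{u}$, an eigenvector solves a
three-term recurrence. Hence its first entry is not zero, and in
$\complex^d$ neither is its last.

Fix $n\in\nats$, $\theta\in(0,1)$ and $\gamma\in\reals$, and put
$h:=\gamma(\theta^{-2}-1)$. The operator $\Jt$ is the finite-rank
perturbation of $J$ in which $b_{n-1}$, $b_n$ and $q_n$ are replaced by
\begin{equation}
  \label{eq:perturbation}
  \theta b_{n-1}\,,\qquad \theta b_n\,,\qquad
  \theta^2(q_n+h)=\theta^2q_n+(1-\theta^2)\gamma\,.
\end{equation}

\begin{definition}
A positive measure $\rho$ on $\reals$ is \emph{$N$-extremal} if the
polynomials belong to $L_2(\rho)$ and are dense there.
\end{definition}

Multiplying finitely many atoms by positive numbers gives an equivalent
norm, so it preserves $N$-extremality. The next fact is classical
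\cite[Chap.\,4]{Akh}.

\begin{proposition}
  \label{prop:favard}
  The map that sends $J$ to its spectral measure $\rho$ at $\delta_1$
  is a bijection from the Jacobi operators in $l_2(\nats)$
  (respectively, in $\complex^d$) onto the $N$-extremal probability
  measures with infinite (respectively, $d$-point) support. Moreover,
  $\sigma(J)=\supp\rho$.
\end{proposition}
\begin{proof}
  By \eqref{eq:jacobi}, $\delta_k=\pi_k(J)\delta_1$ for a polynomial
  $\pi_k$ of degree $k-1$ with positive leading coefficient. So
  $f\mapsto f(J)\delta_1$ is unitary, and $J$ is multiplication by $t$
  in $L_2(\rho)$, written in the basis of orthonormal polynomials
  $\pi_k$. Conversely, if $\rho$ is $N$-extremal, its orthonormal
  polynomials form a basis, on which the self-adjoint operator of
  multiplication by $t$ acts as in \eqref{eq:jacobi}.
\end{proof}

A \emph{Herglotz function} is a holomorphic function on the upper half
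plane with nonnegative imaginary part. If $f\not\equiv0$ is one, so is
$-1/f$. We use the Nevanlinna representation in the following form
\cite[App.\,B]{Teschl}. If a Herglotz function $f$ is meromorphic in
$\complex$ and real on $\reals$, then its poles are real and simple,
and
\begin{equation}
  \label{eq:nevanlinna}
  f(z)=az+b+\int\left(\frac1{t-z}-\frac t{1+t^2}\right)d\eta(t)\,,
  \qquad a=\lim_{y\to\infty}\frac{f(iy)}{iy}\,,
\end{equation}
where $b\in\reals$ and the positive measure $\eta$ is carried by the
poles, with mass equal to minus the residue at each of them.

\section{Green functions}
\label{sec:green}

\begin{hypothesis}
  The Jacobi operator $J$ acts in $l_2(\nats)$ and has discrete
  spectrum.
\end{hypothesis}

Put $v:=b_{n-1}\delta_{n-1}+b_n\delta_{n+1}$. Subtracting from $J$ the
entries that link the $n$-th site to its neighbours, we get
\begin{equation}
  \label{eq:cut}
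  J=(J_n^-\oplus q_n\oplus J_n^+)
  +\inner{v}{\cdot}\delta_n+\inner{\delta_n}{\cdot}v\,.
\end{equation}
Here $J_n^-$ and $J_n^+$ are Jacobi operators on the sites $k<n$ and
$k>n$. Indeed, the operator left after the subtraction is self-adjoint,
so its finite-dimensional invariant subspaces reduce it.

\begin{definition}
  Let $\eta^-$ be the spectral measure of $J_n^-$ at
  $b_{n-1}\delta_{n-1}$, let $\eta^+$ be that of $J_n^+$ at
  $b_n\delta_{n+1}$, and let $\rho_n$ be that of $J$ at $\delta_n$. The
  $n$-th \emph{Green function} of $J$ is
  \[
    G(z):=\inner{\delta_n}{(J-z)^{-1}\delta_n}
    =\int\frac{d\rho_n(t)}{t-z}\,.
  \]
  Under H\,1, $G$ is meromorphic with simple poles. We write
  \[
    P_J:=\{\text{poles of }G\}=\supp\rho_n\,,\qquad
    C_J:=\sigma(J_n^-)\cap\sigma(J_n^+)=\supp\eta^-\cap\supp\eta^+\,.
  \]
  For $n=1$, it is understood that $\eta^-=0$ and
  $\sigma(J_n^-)=\emptyset$.
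\end{definition}

\begin{proposition}
  \label{prop:green}
  The map $J\mapsto(q_n,\eta^-,\eta^+)$ is a bijection from the
  operators satisfying H\,1 onto the triples consisting of a real
  number, a finite positive measure with $(n-1)$-point support, and an
  $N$-extremal measure with infinite discrete support. Moreover,
  \begin{equation}
    \label{eq:schur}
    -\frac1{G(z)}=z-q_n+\int\frac{d(\eta^-+\eta^+)(t)}{t-z}\,,
  \end{equation}
  $G$ vanishes on $C_J$, and $\sigma(J)$ is the disjoint union of $P_J$
  and $C_J$.
\end{proposition}
\begin{proof}
  The total masses of $\eta^-$ and $\eta^+$ are $b_{n-1}^2$ and
  $b_n^2$. The normalized measures correspond to $J_n^-$ (read
  backwards) and $J_n^+$ as in Proposition~\ref{prop:favard}. For any
  choice of these pieces, \eqref{eq:cut} defines a Jacobi operator,
  whose spectrum is discrete if and only if that of $J_n^+$ is. This
  proves the first assertion.

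  Let $A:=J_n^-\oplus J_n^+$. For $z\notin\reals$, write
  $(J-z)^{-1}\delta_n=G(z)\delta_n+w$ with $w\perp\delta_n$. By
  \eqref{eq:cut},
  \[
    (q_n-z)G(z)+\inner vw=1\,,\qquad (A-z)w+G(z)v=0\,.
  \]
  Eliminating $w$ gives $-1/G(z)=z-q_n+\inner v{(A-z)^{-1}v}$, which is
  \eqref{eq:schur}. In particular, $G$ vanishes on $C_J$.

  Finally, $\lambda\in P_J$ if and only if $Ju=\lambda u$ has a
  solution with $u_n\ne0$. The solutions with $u_n=0$ are the solutions
  of $Au=\lambda u$ with $b_{n-1}u_{n-1}+b_nu_{n+1}=0$. Since
  eigenvectors of $J_n^\pm$ do not vanish at the site $n\pm1$, a
  nonzero solution of this kind exists if and only if $\lambda\in C_J$.
\end{proof}

\section{Direct spectral analysis}
\label{sec:direct}

Assume H\,1, so that $\Jt$ also has discrete spectrum. Define
\begin{equation}
  \label{eq:master}
  \fM(z):=\theta^2+(1-\theta^2)(\gamma-z)G(z)\,.
\end{equation}

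\begin{proposition}
  \label{prop:spectra}
  The set of poles of $\fM$ is
  $\sigma(J)\setminus\sigma(\Jt)=P_J\setminus\{\gamma\}$, and its set
  of zeros is $\sigma(\Jt)\setminus\sigma(J)$. The point $\gamma$ lies
  in both spectra or in neither, and
  \begin{equation}
    \label{eq:common}
    \sigma(J)\cap\sigma(\Jt)=C_J\cup(P_J\cap\{\gamma\})\,.
  \end{equation}
\end{proposition}
\begin{proof}
  Let $W:=-1/G$, and let $\widetilde W$ be the corresponding function
  for $\Jt$. The perturbation does not change $J_n^\pm$, so
  $C_{\Jt}=C_J$. By \eqref{eq:perturbation} and \eqref{eq:schur},
  \[
    \widetilde W(z)=\theta^2W(z)+(1-\theta^2)(z-\gamma)=\fM(z)W(z)\,.
  \]
  The zeros of $W$ and $\widetilde W$ are simple and form the sets
  $P_J$ and $P_{\Jt}$. By the first equality, these sets can meet only
  at $\gamma$, and $\gamma$ lies in both or in neither. It also shows
  that $W$ and $\widetilde W$ have the same simple poles. Hence
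  $\fM=\widetilde W/W$ has the poles $P_J\setminus P_{\Jt}$ and the
  zeros $P_{\Jt}\setminus P_J$. Now apply the last assertion of
  Proposition~\ref{prop:green} to $J$ and $\Jt$.
\end{proof}

Let $\{\lambda_k\}_{k\in M}$ be a discrete set that does not contain
$\gamma$. We denote by $I_k$ the gap of
$\{\lambda_k\}_{k\in M}\cup\{\gamma\}$ whose endpoint farther from
$\gamma$ is $\lambda_k$. This lists every gap exactly once. If
$\mu_k\in I_k$ and $\sum_k\abs{\lambda_k-\mu_k}<\infty$, then the
product of the factors
$\frac{z-\mu_k}{z-\lambda_k}=1+\frac{\lambda_k-\mu_k}{z-\lambda_k}$
converges absolutely and locally uniformly off the points $\lambda_k$.
It is a meromorphic function whose poles are exactly the $\lambda_k$
and whose zeros are exactly the $\mu_k$. For this product, and for any
part of it,
\begin{equation}
  \label{eq:estimate}
  \abs{\prod_k\frac{z-\mu_k}{z-\lambda_k}-1}\le
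  \exp\Bigl(\frac1{\abs{\im z}}\sum_k\abs{\lambda_k-\mu_k}\Bigr)-1\,.
\end{equation}

\begin{lemma}
  \label{lem:product}
  Let $\nu$ be a probability measure with support
  $\{\lambda_k\}_{k\in M}\cup\{\gamma\}$ and with
  $s:=\int(t-\gamma)^2d\nu(t)<\infty$. Then
  \[
    f(z):=\int\frac{z-\gamma}{z-t}\,d\nu(t)
  \]
  has exactly one zero $\mu_k$ in each $I_k$, and
  \[
    \sum_{k\in M}\abs{\lambda_k-\mu_k}<\infty\,,\qquad
    f(z)=\prod_{k\in M}\frac{z-\mu_k}{z-\lambda_k}\,.
  \]
\end{lemma}
\begin{proof}
  After a translation, $\gamma=0$. On $I_k$, the function
  $f(x)/x=\int(x-t)^{-1}d\nu(t)$ decreases strictly from $+\infty$ to
  $-\infty$. So $f$ has exactly one zero $\mu_k$ there, and changes
  sign at it.

  Let $\nu_R$ be obtained from $\nu$ by moving the mass outside
  $[-R,R]$ to the origin. The corresponding function
  \[
    f_R(z)=1+\int_{[-R,R]}\frac t{z-t}\,d\nu(t)
  \]
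  is rational and equals $1$ at infinity. Its poles are the $\lambda_k$
  in $[-R,R]$, all simple, and by the argument above it has exactly one
  zero $\mu_{k,R}$ in each of the corresponding gaps $I_k$. Therefore
  \begin{equation}
    \label{eq:finite}
    f_R(z)=\prod_{\abs{\lambda_k}\le R}\frac{z-\mu_{k,R}}{z-\lambda_k}\,.
  \end{equation}
  Computing the coefficient of $z^{-2}$ in $2\log f_R(z)$ at infinity
  from each of the last two formulas, we find
  \begin{equation}
    \label{eq:trace}
    \sum_{\abs{\lambda_k}\le R}(\lambda_k^2-\mu_{k,R}^2)
    =2\int t^2d\nu_R-\Bigl(\int t\,d\nu_R\Bigr)^2\le2s\,.
  \end{equation}
  Since $\mu_{k,R}$ lies between $0$ and $\lambda_k$, the $k$-th term
  is at least $\abs{\lambda_k}\abs{\lambda_k-\mu_{k,R}}$. Hence
  \begin{equation}
    \label{eq:tail}
    \sum_{r<\abs{\lambda_k}\le R}\abs{\lambda_k-\mu_{k,R}}
    \le\frac{2s}r\,,\qquad 0<r<R\,.
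  \end{equation}

  Let $R\to\infty$. Then $f_R\to f$ pointwise off $\supp\nu$, and so
  $\mu_{k,R}\to\mu_k$, because $f$ changes sign at $\mu_k$. By
  \eqref{eq:tail} and Fatou's lemma,
  $\sum_k\abs{\lambda_k-\mu_k}<\infty$. For $z\notin\reals$,
  \eqref{eq:estimate}, \eqref{eq:finite} and \eqref{eq:tail} give in
  the limit
  \[
    \Bigl|f(z)\prod_{\abs{\lambda_k}\le r}
    \frac{z-\lambda_k}{z-\mu_k}-1\Bigr|
    \le\exp\Bigl(\frac{2s}{r\abs{\im z}}\Bigr)-1\,.
  \]
  Letting $r\to\infty$ yields the product formula.
\end{proof}

\begin{theorem}
  \label{thm:direct}
  Assume H\,1 and write
  $\sigma(J)\setminus\sigma(\Jt)=\{\lambda_k\}_{k\in M}$. Then
  $\sigma(\Jt)\setminus\sigma(J)=\{\mu_k\}_{k\in M}$ with
  $\mu_k\in I_k$, and
  \[
    \sum_{k\in M}\abs{\lambda_k-\mu_k}<\infty\,,\qquad
    \fM(z)=\prod_{k\in M}\frac{z-\mu_k}{z-\lambda_k}\,.
  \]
\end{theorem}
\begin{proof}
  Let $\nu$ be $(1-\theta^2)\rho_n$ plus a mass $\theta^2$ at $\gamma$.
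  This probability measure has support
  $P_J\cup\{\gamma\}=\{\lambda_k\}_{k\in M}\cup\{\gamma\}$, and
  $s=(1-\theta^2)\norm{(J-\gamma)\delta_n}^2<\infty$. By
  \eqref{eq:master}, Lemma~\ref{lem:product} applies with $f=\fM$. The
  product formula shows that the $\mu_k$ are all the zeros of $\fM$,
  and Proposition~\ref{prop:spectra} identifies them.
\end{proof}

\section{Inverse spectral analysis}
\label{sec:inverse}

The following fact is known from the theory of the indeterminate moment
problem (see \cite[Thm.\,8]{BC}, \cite[Lem.\,5.2]{IV}, \cite{dRS2}). We
prove it by moving a zero, as one does to exchange a frequency in a
complete system of exponentials \cite[Chap.\,3]{Young}.

\begin{lemma}
  \label{lem:exchange}
  Let $\eta$ be a positive measure with finite moments and discrete
  support $X$, and let $F\subset X$ be finite. Whether the restriction
  of $\eta$ to $X\setminus F$ is $N$-extremal depends only on
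  $\card F$.
\end{lemma}
\begin{proof}
  The restriction fails to be $N$-extremal if and only if some nonzero
  $f\in L_2(\eta)$ vanishes on $F$ and is orthogonal to all
  polynomials. It suffices to show that this persists when one
  $\alpha\in F$ is replaced by $\alpha'\in X\setminus F$. Put
  $g(t):=f(t)(t-\alpha')/(t-\alpha)$ on $X\setminus\{\alpha\}$, where
  the last factor is bounded, and choose $g(\alpha)$ so that
  $\int g\,d\eta=0$. For every polynomial $p$,
  \[
    \int(t-\alpha)p\,g\,d\eta=\int(t-\alpha')p\,f\,d\eta=0\,.
  \]
  So $g\in L_2(\eta)$ is orthogonal to all polynomials, and it vanishes
  on the new set. Finally, $g\ne0$, since $f$ is orthogonal to $1$ and
  thus is not supported at $\alpha'$ alone.
\end{proof}

\begin{theorem}
  \label{thm:main}
  Let $S$ and $\St$ be infinite discrete sets, and let
  $\gamma\in\reals$ belong to both or to neither. Let $n\in\nats$,
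  $0<\theta<1$ and $h=\gamma(\theta^{-2}-1)$. There is a Jacobi
  operator $J$ with $\sigma(J)=S$ and $\sigma(\Jt)=\St$ if and only if
  the following conditions hold.
  \begin{enumerate}[(1)]
  \item The set $\St\setminus S$ has exactly one point in each gap of
    $(S\setminus\St)\cup\{\gamma\}$, and no other points. We then write
    $S\setminus\St=\{\lambda_k\}_{k\in M}$ and
    $\St\setminus S=\{\mu_k\}_{k\in M}$, with $\mu_k\in I_k$.
  \item $\sum_{k\in M}\abs{\lambda_k-\mu_k}<\infty$. We then put
    \[
      \fN(z):=\prod_{k\in M}\frac{z-\mu_k}{z-\lambda_k}\,,\qquad
      \fG(z):=\frac{\fN(z)-\theta^2}{(1-\theta^2)(\gamma-z)}\,.
    \]
  \item $\fN=\theta^2$ on $(S\cap\St)\setminus\{\gamma\}$, and one of
    the following holds:
    \begin{enumerate}[(a)]
    \item $\gamma\notin S$ and $\fN(\gamma)=\theta^2$;
    \item $\gamma\in S$ and $\fN(\gamma)>\theta^2$;
    \item $\gamma\in S$, $\fN(\gamma)=\theta^2$ and $\fN'(\gamma)=0$.
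    \end{enumerate}
    We put $C:=(S\cap\St)\setminus\{\gamma\}$ in case (b), and
    $C:=S\cap\St$ otherwise.
  \item Let $X$ be the set of zeros of $\fG$, and let $\eta$ be the
    measure with mass $1/\fG'(\alpha)$ at each $\alpha\in X$. There is
    a set $F\subset X$ with
    \[
      \card F+\card C=n-1
    \]
    such that the restriction of $\eta$ to $X\setminus F$ is
    $N$-extremal.
  \end{enumerate}
\end{theorem}

The proof shows that, under (1)--(3), the zeros of $\fG$ are real and
simple and $\eta$ is positive. So (4) is meaningful.

\begin{proof}
  ($\Rightarrow$) Theorem~\ref{thm:direct} gives (1), (2) and
  $\fN=\fM$, that is, $\fG=G$. By \eqref{eq:common}, the points of
  $(S\cap\St)\setminus\{\gamma\}$ lie in $C_J$, where $G=0$ and hence
  $\fN=\theta^2$. The three possibilities $\gamma\notin\sigma(J)$,
  $\gamma\in P_J$ and $\gamma\in C_J$ give, by \eqref{eq:master}, the
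  cases (a), (b) and (c); in the second one,
  $\fN(\gamma)=\theta^2+(1-\theta^2)\rho_n(\{\gamma\})$. Thus (3) holds
  and $C=C_J$.

  By \eqref{eq:schur}, $\eta=\eta^-+\eta^+$. The set
  $F:=\supp\eta^-\setminus C$ has $n-1-\card C$ elements, and
  $X\setminus F=\supp\eta^+$. The restriction of $\eta$ to this set
  differs from $\eta^+$ only in the size of the atoms in $C$, so it is
  $N$-extremal.

  ($\Leftarrow$) By (3), $\fG$ is regular at $\gamma$ in case (a), has
  a pole there in case (b), and has a zero there in case (c). Its other
  poles are the $\lambda_k$, and it vanishes on
  $(S\cap\St)\setminus\{\gamma\}$. Hence $C\subset X$, and the set of
  poles of $\fG$ is $S\setminus C$.

  Let $\fN_K$ be the partial product of $\fN$ over a finite set
  $K\subset M$. In partial fractions,
  \[
    \frac{\fN_K(z)-\theta^2}{\gamma-z}
    =\frac{\fN_K(\gamma)-\theta^2}{\gamma-z}
    +\sum_{k\in K}\frac{a_k}{\lambda_k-z}\,,\qquad
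    a_k=\frac{\lambda_k-\mu_k}{\lambda_k-\gamma}
    \prod_{j\in K\setminus\{k\}}
    \frac{\lambda_k-\mu_j}{\lambda_k-\lambda_j}\,.
  \]
  By (1), every quotient in $a_k$ is positive. Also, every factor of
  $\fN(\gamma)$ lies in $(0,1)$, so
  $\fN_K(\gamma)\ge\fN(\gamma)\ge\theta^2$. These functions are
  therefore Herglotz, and so is their limit $(1-\theta^2)\fG$. By
  \eqref{eq:estimate}, $\fN(iy)\to1$ and hence $iy\,\fG(iy)\to-1$ as
  $y\to\infty$. Thus $-1/\fG$ has the representation
  \eqref{eq:nevanlinna}, with $a=1$ and with the measure $\eta$ defined
  in (4). By (4), the moments of $\eta$ are finite. So, for some
  $q\in\reals$,
  \begin{equation}
    \label{eq:candidate}
    -\frac1{\fG(z)}=z-q+\int\frac{d\eta(t)}{t-z}\,.
  \end{equation}

  Since $S\setminus C$ is infinite, $\fG$ is not rational, and $X$ is
  infinite. By Lemma~\ref{lem:exchange}, we may take for $F$ any subset
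  of $X\setminus C$ with $n-1-\card C$ elements. Choose
  $\beta_\alpha\in(0,1)$ for each $\alpha\in C$. Let $\eta^-$ consist
  of the atoms of $\eta$ in $F$ together with the fraction
  $\beta_\alpha$ of its atom at each $\alpha\in C$, and let
  $\eta^+:=\eta-\eta^-$. Then $\eta^-$ has $n-1$ atoms, and $\eta^+$ is
  $N$-extremal with support $X\setminus F$.

  Let $J$ be the operator that Proposition~\ref{prop:green} assigns to
  $(q,\eta^-,\eta^+)$. Then $C_J=C$, and $G=\fG$ by \eqref{eq:schur}
  and \eqref{eq:candidate}. Hence $\sigma(J)=P_J\cup C_J=S$ and
  $\fM=\fN$. By Proposition~\ref{prop:spectra}, $\sigma(\Jt)$ is
  obtained from $S$ by deleting the poles of $\fN$ and adding its
  zeros. That is, $\sigma(\Jt)=\St$.
\end{proof}

\begin{remark}
  The proof also finds all the solutions. Every solution has $G=\fG$
  and $C_J=C$, so it arises from exactly one choice of
  $F\subset X\setminus C$ and $\{\beta_\alpha\}_{\alpha\in C}$. Under
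  (1)--(4), there is thus one solution if $n=1$, a countable infinity
  of them if $n>1$ and $C=\emptyset$, and uncountably many if
  $C\ne\emptyset$ (cf.\ \cite[Thms.\,5.6 and 5.7]{IV}). The case
  $\theta>1$ follows by exchanging $S$ and $\St$, since by
  \eqref{eq:perturbation} $J$ is the perturbation of $\Jt$ with
  parameters $1/\theta$ and $\gamma$.
\end{remark}

\begin{remark}
  \label{rem:comparison}
  In \cite{IV}, $\theta$ is not prescribed, and one passes to that form
  by eliminating it through (3). If $\gamma\notin S\cup\St$, then
  $\theta^2=\fN(\gamma)$, which gives \cite[Thm.\,5.9]{IV}. If
  $\gamma\in S\cap\St$, then $\theta^2=\fN(\omega)$ for any other
  common point $\omega$, and if there is none, $\theta$ is the
  parameter called $\vartheta$ there. This gives
  \cite[Thm.\,5.10]{IV}. The resulting conditions differ from the
  printed ones in two places.
  \begin{enumerate}[(i)]
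  \item In \cite{IV}, condition (4) has $\card F=n$, whatever $C$ is.
  \item In \cite{IV}, the equality $\fN'(\gamma)=0$ of case (c) is
    required only if $S\cap\St=\{\gamma\}$.
  \end{enumerate}
  A restriction of an $N$-extremal measure is $N$-extremal, so $F$ can
  be enlarged. Hence Theorem~\ref{thm:main} also proves that the
  printed conditions are necessary.
\end{remark}

\section*{Appendix}

We show that the conditions of \cite{IV} are not sufficient without the
two corrections in Remark~\ref{rem:comparison}. Each example starts
from an operator $J$ satisfying H\,1, and operators with the stated
properties exist by Proposition~\ref{prop:green}. Note that $G$ has
infinitely many zeros outside $\sigma(J)\cup\{\gamma\}$. At these
points $\fM=\theta^2$, so they are not in $\sigma(\Jt)$. Adding some of
them to both spectra changes neither $\fN$ nor $\fG$, and so preserves
the printed conditions.

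\begin{example}
  Add $n$ such zeros to both spectra. The new sets are not the spectra
  of any pair, because by \eqref{eq:common} there are at most $n-1$
  common eigenvalues other than $\gamma$. This applies whether or not
  $\gamma\in\sigma(J)$.
\end{example}

\begin{example}
  It is not enough to require $\card C\le n-1$ and $\card F=n-1$. Let
  $n\ge2$, $C_J=\emptyset$ and $\gamma\notin\sigma(J)$, and let the
  matrix of $J_n^+$ be in the limit circle case. In that case every
  self-adjoint extension has discrete spectrum, and the orthonormal
  polynomials are square summable at every point \cite[Chaps.\,1 and
  4]{Akh}. Fix $\alpha\in\sigma(J_n^-)$. Then
  $\abs{p(\alpha)}\le\mathrm{const}\cdot\norm p_{L_2(\eta^+)}$ for all
  polynomials $p$. So, once an atom at $\alpha$ is added to $\eta^+$,
  polynomials cannot approximate the indicator function of
  $\{\alpha\}$. By Lemma~\ref{lem:exchange}, removing $n-2$ atoms from
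  $\eta$ never leaves an $N$-extremal measure, whereas removing $n-1$
  does. Now add one zero of $G$, as above, to both spectra. Case (a)
  forces the same value of $\theta$, and $\card C=1$, so (4) fails.
\end{example}

\begin{example}
  Let $C_J\ne\emptyset$, choose $\gamma\notin\sigma(J)$ with
  $G(\gamma)\ne0$, and add $\gamma$ to both spectra. The conditions of
  \cite[Thm.\,5.10]{IV} hold. However, $\fN(\omega)=\fN(\gamma)$ for
  $\omega\in C_J$, while $\fN'(\gamma)=-(1-\theta^2)G(\gamma)\ne0$. So
  (3) fails for every value of the parameter, and the new sets are not
  the spectra of any pair.
\end{example}

\begin{thebibliography}{99}

\bibitem{Akh}
N.~I. Akhiezer.
\newblock {\em The classical moment problem and some related questions
  in analysis}.
\newblock Hafner, New York, 1965.

\bibitem{BC}
C.~Berg and J.~P.~R. Christensen.
\newblock Density questions in the classical theory of moments.
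\newblock {\em Ann. Inst. Fourier (Grenoble)}, 31(3):99--114, 1981.

\bibitem{I}
R.~del Rio and M.~Kudryavtsev.
\newblock Inverse problems for Jacobi operators: I. Interior
  mass-spring perturbations in finite systems.
\newblock {\em Inverse Problems}, 28(5):055007, 2012.

\bibitem{III}
R.~del Rio, M.~Kudryavtsev, and L.~O. Silva.
\newblock Inverse problems for Jacobi operators III: Mass-spring
  perturbations of semi-infinite systems.
\newblock {\em Inverse Probl. Imaging}, 6(4):599--621, 2012.

\bibitem{IV}
R.~del Rio, M.~Kudryavtsev, and L.~O. Silva.
\newblock Inverse problems for Jacobi operators IV: Interior
  mass-spring perturbations of semi-infinite systems.
\newblock arXiv:1604.00099, 2016.

\bibitem{dRS1}
R.~del Rio and L.~O. Silva.
\newblock Spectral analysis for linear semi-infinite mass-spring
  systems.
\newblock {\em Math. Nachr.}, 288(11-12):1241--1253, 2015.

\bibitem{dRS2}
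R.~del Rio and L.~O. Silva.
\newblock Stability of determinacy and inverse spectral problems for
  Jacobi operators.
\newblock {\em Oper. Matrices}, 12(3):619--641, 2018.

\bibitem{GS}
F.~Gesztesy and B.~Simon.
\newblock $m$-functions and inverse spectral analysis for finite and
  semi-infinite Jacobi matrices.
\newblock {\em J. Anal. Math.}, 73:267--297, 1997.

\bibitem{Kato}
T.~Kato.
\newblock Variation of discrete spectra.
\newblock {\em Comm. Math. Phys.}, 111(3):501--504, 1987.

\bibitem{Kerov}
S.~Kerov.
\newblock Interlacing measures.
\newblock In {\em Kirillov's seminar on representation theory}, Amer.
  Math. Soc. Transl. Ser. 2, vol. 181, pages 35--83. American
  Mathematical Society, Providence, RI, 1998.

\bibitem{NU}
P.~Nylen and F.~Uhlig.
\newblock Inverse eigenvalue problem: existence of special spring-mass
  systems.
\newblock {\em Inverse Problems}, 13(4):1071--1081, 1997.

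\bibitem{Ram}
Y.~M. Ram.
\newblock Inverse eigenvalue problem for a modified vibrating system.
\newblock {\em SIAM J. Appl. Math.}, 53(6):1762--1775, 1993.

\bibitem{Teschl}
G.~Teschl.
\newblock {\em Jacobi operators and completely integrable nonlinear
  lattices}.
\newblock American Mathematical Society, Providence, RI, 2000.

\bibitem{Young}
R.~M. Young.
\newblock {\em An introduction to nonharmonic Fourier series}.
\newblock Academic Press, New York, 1980.

\end{thebibliography}
\end{document}
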